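\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\bw#1#2{\genfrac{(}{)}{0pt}{1}{#1}{#2}}
\def\setA{\mathbb{A}}
\def\calA{\mathcal{A}}
\def\calI{\mathcal{I}}
\def\calR{\mathcal{R}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Prn}{Pr}
\DeclareMathOperator{\Lf}{Lf}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

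\begin{document}

\title[All minors and all orderings]
{All minors and all orderings in the right-quantum matrix-tree theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Han recently showed that the principal minors of the Laplacian of a
generic Manin matrix are sums over rooted forests, when the arcs of
each forest are multiplied in the order of the Foata--Fuchs code.  We
strengthen this theorem in two ways.  First, we extend it to all
minors and to every order obtained by removing leaves according to a
rule, and we give a bijective proof.  Second, for principal minors we
determine all the orders for which the theorem is true.  They are
characterized by two conditions on the words and by one family of
forbidden configurations.  The proof uses a complete system of linear
invariants with values in flags of subsets.  Not every admissible order
can be reached from Han's by local moves: we construct an exception
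from a counterexample to Keller's cube tiling conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The matrix-tree theorem of Kirchhoff \cite{Kirchhoff} and Tutte
\cite{Tutte} identifies a principal minor of a Laplacian matrix with a
generating polynomial of rooted forests.  Its general form is the
\emph{all-minors theorem}, for which Chaiken gave a combinatorial proof
in 1982 \cite{Chaiken}: an arbitrary minor is a signed sum over the
forests that join two prescribed sets of vertices by disjoint paths.
In the proofs of Chaiken and of Zeilberger \cite{Zeilberger}, the
determinant is expanded as a sum over maps, and the maps that have a
cycle cancel in pairs.

Many determinantal identities survive in the \emph{right-quantum
algebra}, in which Garoufalidis, L\^e and Zeilberger proved their
quantum MacMahon Master Theorem in 2006 \cite{GLZ}.  At $q=1$ this
algebra is generated by the entries of a generic Manin matrix
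\cite{CFR}.  Foata and Han found a basis for it and showed how to
recover the parameter~$q$ from the case $q=1$ \cite{FH}.  Konvalinka
and Pak \cite{KP} proved the Master Theorem bijectively, by exchanging
adjacent factors in two words at once.  Konvalinka \cite{Konvalinka}
applied these simultaneous switches to the inverse matrix formula and
to Jacobi's ratio theorem, and related exchanges appear in the work of
Pak and Soskin on computing quantum determinants \cite{PS}.

\medskip
A matrix-tree theorem in this algebra was obtained only recently, by
Han \cite{Han}.  It concerns principal minors, and its content lies in
the order in which the arcs of each forest are multiplied.  Han proves
that the order of the Foata--Fuchs code \cite{FF} is \emph{admissible},
that is, makes the identity true.  He obtains some other admissible
orderings by removing paths, among them the reversed Pr\"ufer code, and
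he shows that every admissible ordering encodes the forests bijectively
by words.  His proof is algebraic.  He leaves a bijective proof open,
and reports that he could not find further natural orderings.

In this paper we prove two theorems, each of which goes beyond Han's.
The first (Theorem~\ref{thm:minors}) is a right-quantum all-minors
theorem.  It holds for every \emph{pruning rule}, that is, for every
way of removing the leaves one at a time in which the next leaf depends
only on the in-degrees and on the arcs already removed.  Particular
rules of this kind are familiar from the coding of trees
\cite{Prufer,Neville,CFP}.  Han's theorem is the case of a principal
minor and of one rule.  Our proof is bijective in the sense of
Konvalinka and Pak: it consists of switches followed by a
sign-reversing involution.  The second theorem
(Theorem~\ref{thm:class}) is a necessary and sufficient combinatorial
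condition for an ordering to be admissible.  It describes all the ways
of writing a principal minor as a sum of words with positive
coefficients.  We do not have such a description for the other minors.

The classification rests on a family of linear invariants that detects
equality in the relevant part of the algebra.  If an ordering is not
admissible, a minimal invariant that distinguishes it from the minor is
a nonzero homology cycle made of flags of subsets.  Such a cycle has
many terms, so many that no cancellation can have occurred in computing
it.  This turns a system of linear equations into a list of forbidden
configurations.  The closest analogue we know is Richard's
characterization of a class of Boolean networks by forbidden
subnetworks \cite{Richard}.

The results are stated in Section~\ref{sec:main}.
Sections~\ref{sec:switch} and~\ref{sec:prune} treat switches and
pruning rules, and Section~\ref{sec:proofA} proves the all-minors
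theorem.  The invariants are constructed in Section~\ref{sec:flags} and
applied to the classification in Section~\ref{sec:proofB}.
Section~\ref{sec:cubes} shows that two natural simplifications of the
classification are false, and Section~\ref{sec:cons} collects further
consequences.

\section{Definitions and main results}\label{sec:main}

\subsection{The all-minors matrix-tree theorem}
We follow the notation of \cite{Han} where possible.  The vertices are
the letters of $\setA=\{1,\dots,r\}$, and the arc $x\to a$ is the
\emph{biletter} $\bw xa$, of \emph{top}~$x$ and \emph{bottom}~$a$.  Put
$S_x=\sum_{a\in\setA}\bw xa$.  The Laplacian is the matrix with entries
$\delta_{xa}S_x-\bw xa$.

Fix three pairwise disjoint subsets of~$\setA$,
\[
J,\qquad U=\{u_1<\dots<u_k\},\qquad W=\{w_1<\dots<w_k\}\qquad(k\ge0).
\]
Every minor has rows $U\cup J$ and columns $W\cup J$ for exactly one
such triple, and it is principal when $k=0$.  For $L\subseteq J$, let
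$UL$ be the word $u_1\cdots u_k$ followed by the letters of~$L$ in
increasing order, and define $WL$ likewise.

A map $b:U\cup J\to\setA$ is \emph{linking} if there is a permutation
$\pi$ of $\{1,\dots,k\}$ such that, for each~$j$, the path
$u_{\pi(j)}\to b(u_{\pi(j)})\to\cdots$ leaves $U\cup J$ and does so at
the letter~$w_j$.  We put $\varepsilon(b)=\sgn\pi$.  These $k$ paths
have distinct ends, so they are disjoint and their interior vertices
lie in~$J$.  A \emph{forest} is a linking map without cycles, a fixed
point being counted as a cycle.

When the biletters commute, the all-minors theorem \cite{Chaiken} says
that the minor of the Laplacian with rows $UJ$ and columns $WJ$ equals
$(-1)^k\sum_b\varepsilon(b)\prod_v\bw v{b(v)}$, summed over the
forests.

\subsection{The right-quantum algebra}
A \emph{biword} $\bw tc=\bw{t_1}{c_1}\cdots\bw{t_n}{c_n}$ is a product
of biletters.  The multisets of letters of $t$ and~$c$ are its
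\emph{top} and \emph{bottom contents}.  Let $\calA$ be the free
associative ring on the biletters, and $\calI$ the two-sided ideal
generated by
\begin{align}
&\bw{x\,y}{a\,a}-\bw{y\,x}{a\,a},\tag{R1}\label{R1}\\[2pt]
&\bw{x\,y}{a\,a'}+\bw{x\,y}{a'a}-\bw{y\,x}{a\,a'}-\bw{y\,x}{a'a},
\tag{R2}\label{R2}
\end{align}
where $x\ne y$ and $a\ne a'$.  The quotient $\calR=\calA/\calI$ is the
\emph{right-quantum algebra}, and $\equiv$ denotes congruence
modulo~$\calI$.

Permutations act on the positions of a word:
$xg=x_{g(1)}\cdots x_{g(n)}$.  We write $s_i$ for the transposition
$(i\ \,i{+}1)$.  For words $x$ and $a$ of length~$n$, each with
distinct letters, the column determinant is
$\det(x;a)=\sum_{g}\sgn(g)\bw{xg}{a}$.  Let $S_X$ be the product of the
$S_x$, $x\in X$, in increasing order, and define
\begin{equation}\label{eq:Delta}
\Delta_J^{U,W}\;=\;\sum_{L\subseteq J}(-1)^{|L|}\,\det(UL;WL)\,
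S_{J\setminus L}.
\end{equation}
For commuting biletters, this is $(-1)^k$ times the minor with rows
$UJ$ and columns $WJ$, expanded in the row sums.  For $k=0$ it is Han's
\emph{forest sum}, which we denote by~$\Delta_J$.

\subsection{The all-minors theorem for pruning rules}
An \emph{arrangement} of a map~$b$ is a product of its biletters
$\bw v{b(v)}$ in some order.  The \emph{type} of~$b$ is the multiset of
its values.  For a multiset~$\mu$ and a biword~$\beta$, let
$\Lf(\mu,\beta)$ be the set of letters of~$J$ that do not occur in the
top of~$\beta$ and occur in its bottom exactly as often as in~$\mu$.
If $b$ has type~$\mu$ and $\beta$ consists of arcs of~$b$, these are
the leaves in~$J$ of what remains of~$b$ after the arcs of~$\beta$ are
removed.

\begin{definition}\label{def:rule}
A \emph{pruning rule} is a function~$\rho$ that chooses a letter
$\rho(\mu,\beta)\in\Lf(\mu,\beta)$ whenever this set is nonempty.  Let
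$b$ be a linking map of type~$\mu$.  Start with the empty
biword~$\beta$ and, as long as $\Lf(\mu,\beta)\ne\varnothing$, replace
$\beta$ by $\bw v{b(v)}\beta$, where $v=\rho(\mu,\beta)$.  The final
biword is denoted by $\Prn_\rho(b)$.

Write the path $u\to v_1\to\dots\to v_s\to w_j$ from $U$ to~$w_j$ as
$\bw{v_s}{w_j}\cdots\bw{v_1}{v_2}\bw u{v_1}$.  The \emph{spine}
$\Sp(b)$ is the product of these biwords for $j=1,\dots,k$, in this
order.  For a forest~$b$ we put
\[
\Ord_\rho(b)=\Sp(b)\,\Prn_\rho(b).
\]
\end{definition}

By Lemma~\ref{lem:core}, $\Ord_\rho(b)$ is an arrangement of~$b$.  Here
is our first main result.

\begin{theorem}[right-quantum all-minors theorem]\label{thm:minors}
For all $J,U,W$ as above and every pruning rule~$\rho$,
\[
\Delta_J^{U,W}\;\equiv\;\sum_{b\ \mathrm{forest}}\varepsilon(b)\,
\Ord_\rho(b).
\]
\end{theorem}

For $k=0$ the spine is empty and all signs are~$+$.  Han's regular form
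$\Reg(b)$ equals $\Ord_\rho(b)$ for one particular rule
(Proposition~\ref{prop:reg}), so that \cite[Theorem~2.2]{Han} is a
special case.

\begin{example}\label{ex:minor}
Let $U=\{1,2\}$, $W=\{3,4\}$ and $J=\{5\}$.  The part of
$\Delta_J^{U,W}$ with bottom content $\{3,4,5\}$ is
\[
\det(12;34)\bw55-\det(125;345)
=\bw{152}{345}-\bw{251}{345}-\bw{512}{345}+\bw{521}{345}.
\]
There are four forests of this type.  Each is reduced to its spine, and
they contribute
\[
\bw{152}{345}-\bw{251}{345}+\bw{512}{354}-\bw{521}{354}.
\]
The two sums are congruent by~\eqref{R2}.  Note that the paths of the
spine are sorted by their ends, and not by their starting points.
\end{example}

\subsection{The admissible orderings}\label{ssec:class}
Now let $k=0$, $m=|J|\ge1$, and let $R=\setA\setminus J$ be the set of
roots.  An \emph{ordering} is a choice of one arrangement for each
forest.  We identify it with the sum of these arrangements, and call it
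\emph{admissible} if this sum is congruent to~$\Delta_J$.  Every sum of
biwords congruent to $\Delta_J$ is an ordering, as one sees by letting
the biletters commute.

Let $D\subseteq\{1,\dots,m-1\}$, and let $G_D$ be the group generated
by the $s_i$, $i\in D$.  Joining $i$ to $i+1$ for each $i\in D$ divides
the positions into intervals, the \emph{blocks}, and $G_D$ is the
product of their symmetric groups.  A word~$c$ of length~$m$ is
\emph{$D$-free} if its letters in each block are distinct, so that its
orbit $cG_D$ has $|G_D|$ elements.  A \emph{$D$-flag} is a chain
$(T_i)_{i\in D}$ of subsets of~$J$ with $|T_i|=i$.  A word~$t$ that
lists the letters of~$J$ has the $D$-flag
\[
\fl_D(t)=\bigl(\{t_1,\dots,t_i\}\bigr)_{i\in D}.
\]

\begin{definition}\label{def:obs}
Let $D\ne\varnothing$.  A \emph{$D$-obstruction} is a set of $|G_D|$
biwords of top content~$J$ whose bottom words form the orbit of a
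$D$-free word, and whose top words have pairwise distinct $D$-flags.
\end{definition}

\begin{theorem}[classification]\label{thm:class}
Let $E$ be a sum of biwords of top content~$J$, repetitions being
allowed.  Then $E\equiv\Delta_J$ if and only if the following three
conditions hold.
\begin{itemize}
\item[(C1)] The bottom words of the terms of~$E$ are the words
$c_1\cdots c_m$ on~$\setA$ with $c_1\in R$, each occurring once.
\item[(C2)] If $m\ge2$ and $\bw tc$ is a term of~$E$ with $c_2\in J$,
then $t_1=c_2$.
\item[(C3)] The terms of~$E$ contain no $D$-obstruction, for any
$D\ne\varnothing$.
\end{itemize}
\end{theorem}

The necessity of (C1) is due to Han \cite[Section~9.1]{Han}.  The three
conditions do not mention forests; that each forest appears exactly
once in~$E$ is a consequence of them.

\begin{example}\label{ex:class}
Let $r=4$ and $J=\{1,2,3\}$, and consider the type $\{2,4,4\}$.  By
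(C1) the bottom words are $424$ and $442$.  By (C2) the top word over
$424$ begins with~$2$.  An obstruction is possible only for $D=\{2\}$,
and (C3) says that the two top words end with the same letter.  This
leaves exactly four choices:
\[
\bw{213}{424}+\bw{123}{442},\quad \bw{213}{424}+\bw{213}{442},\quad
\bw{231}{424}+\bw{321}{442},\quad \bw{231}{424}+\bw{231}{442}.
\]
The first and the third are those compared in \cite[Example~9.4]{Han}.
\end{example}

\subsection{Consequences}
Condition (C3) cannot be restricted to sets~$D$ of bounded size, even
for orderings (Proposition~\ref{prop:sharp}).  In particular Han's
necessary condition is not sufficient.  Nor are all the admissible
orderings obtained from pruning rules by switches
(Theorem~\ref{thm:keller}).  On the other hand, each single term of an
admissible ordering does come from some pruning rule
(Theorem~\ref{thm:support}).  Among the new admissible orderings are
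those that sort the vertices by height or by number of descendants
(Corollary~\ref{cor:sort}).  Finally, Theorem~\ref{thm:minors} has a
multiparameter version (Corollary~\ref{cor:q}).

\section{Basic properties of switches}\label{sec:switch}

In this section a sum of signed biwords is regarded as a list of terms,
without cancellation.  A \emph{switch} replaces one or two terms of the
list according to one of the rules
\begin{align}
\bw{x\,y}{a\,a}&\;\longleftrightarrow\;\bw{y\,x}{a\,a},
\tag{S1}\label{S1}\\
\bw{x\,y}{a\,a'}+\bw{x\,y}{a'a}&\;\longleftrightarrow\;
\bw{y\,x}{a'a}+\bw{y\,x}{a\,a'},\tag{S2}\label{S2}\\
\bw{x\,y}{a\,a'}-\bw{y\,x}{a\,a'}&\;\longleftrightarrow\;
\bw{y\,x}{a'a}-\bw{x\,y}{a'a},\tag{S3}\label{S3}
\end{align}
where $x\ne y$, $a\ne a'$, and the rule may be multiplied by a sign and
by a biword on each side.  By \eqref{R1} and~\eqref{R2}, a switch
preserves the sum modulo~$\calI$.  In each term involved it exchanges
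two adjacent biletters.  Thus every term keeps its sign and remains an
arrangement of the same map.

A \emph{top strategy} writes an arrangement of a map~$b$ one biletter
at a time, either always from left to right or always from right to
left.  At each step it chooses an unused letter~$x$ of the domain, as a
function of the biword already written, and writes $\bw x{b(x)}$.  A
\emph{bottom strategy} does the same for a bijection~$b$, except that
it chooses an unused letter~$a$ of the range and writes
$\bw{b^{-1}(a)}a$.

\begin{lemma}\label{lem:strategy}
\textup{(i)} Fix $X\subseteq\setA$ and a multiset~$\mu$.  Up to
switches, the sum of the arrangements of all the maps $X\to\setA$ of
type~$\mu$ is the same for all top strategies.

\textup{(ii)} Fix $X,Y\subseteq\setA$ with $|X|=|Y|$, and give each
bijection $X\to Y$ its sign with respect to fixed total orders of $X$
and~$Y$.  Up to switches, the signed sum of the arrangements of all
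these bijections is the same for all bottom strategies.
\end{lemma}

\begin{proof}
(i) Suppose first that the top word is fixed in advance, and let $x,y$
be adjacent in it.  Apply \eqref{S1} to the maps with $b(x)=b(y)$.
Pair the other maps by exchanging the values at $x$ and~$y$, and apply
\eqref{S2}.  This exchanges $x$ and $y$ in the top word.  Hence all
fixed top words give equivalent sums.

Now take a strategy that works from left to right and first
chooses~$x$.  Start from a fixed top word beginning with~$x$, and group
the terms according to $a=b(x)$.  Each group is $\bw xa$ times the sum
over all the maps on $X\setminus x$ of type $\mu-a$.  By induction
on~$|X|$, switches turn this sum into the one prescribed by the rest of
the strategy.  The other direction of writing is symmetric.

(ii) If $a,a'$ are adjacent in a fixed bottom word, pair the bijections
by exchanging the preimages of $a$ and~$a'$.  The two members of a pair
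have opposite signs, so \eqref{S3} exchanges $a$ and~$a'$ in the bottom
word.  Conclude as in~(i), grouping the terms according to the preimage
of the first letter chosen.  Within a group, the signs of a bijection
and of its restriction differ by a constant factor.
\end{proof}

This argument is that of Konvalinka and Pak \cite{KP}.  For strategies
that follow paths, both parts are contained in \cite{Konvalinka}.

\section{Pruning rules and the regular form}\label{sec:prune}

\begin{lemma}\label{lem:core}
Let $b$ be a linking map.  For every pruning rule~$\rho$, the arcs
of~$b$ missing from $\Prn_\rho(b)$ are those of the spine and those of
the cycles of~$b$.
\end{lemma}

\begin{proof}
The letters of~$U$ are never removed, and a letter of~$J$ is removed
only after all its preimages.  A letter of~$J$ on the spine or on a
cycle has a preimage there, so none of these letters can be the first
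of them to be removed.  Conversely, when the procedure stops, each
remaining letter of~$J$ has a remaining preimage.  Going backwards from
such a letter~$v$, we either reach~$U$ or repeat a letter.  In the
first case $v$ is on the spine, and in the second it is on a cycle.
\end{proof}

We recall the regular form of a forest~$b$ with $k=0$
\cite[Definition~4.1]{Han}.  Let $x_1<\dots<x_n$ be the leaves, that
is, the letters of $J\setminus b(J)$.  The letters of~$J$ on the path
from~$x_i$ that lie on no path from a smaller leaf form an initial
segment $x_i,b(x_i),\dots,b^s(x_i)$ of this path.  The \emph{chain}
of~$x_i$ is $\bw{b^s(x_i)}{b^{s+1}(x_i)}\cdots\bw{x_i}{b(x_i)}$, and
$\Reg(b)$ is the product of the chains of $x_1,\dots,x_n$.

\begin{proposition}\label{prop:reg}
Let $\rho(\mu,\beta)$ be the first bottom letter of~$\beta$ if it
exists and belongs to $\Lf(\mu,\beta)$, and the largest letter of
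$\Lf(\mu,\beta)$ otherwise.  For $k=0$ we have $\Ord_\rho=\Reg$.
\end{proposition}

\begin{proof}
The rule first removes~$x_n$.  It then follows the path from $x_n$ as
long as the next letter lies in~$J$ and has a single preimage.  The
letters removed in this way are exactly those reached from no other
leaf, so the biword written is the chain of~$x_n$.  The remaining
forest has the leaves $x_1,\dots,x_{n-1}$, with the same chains as
before, and the rule continues at~$x_{n-1}$.  The claim follows by
induction on~$n$.
\end{proof}

\section{Proof of the all-minors theorem}\label{sec:proofA}

Expand \eqref{eq:Delta} completely.  A term is indexed by a set
$L\subseteq J$ and a map $b:U\cup J\to\setA$ that sends $U\cup L$
bijectively onto $W\cup L$.  Such a bijection consists of $k$ disjoint
paths from $U$ to~$W$ and of some cycles in~$L$, which we call
\emph{marked}.  Hence the terms correspond to the linking maps with an
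arbitrary set of marked cycles.

If $w_j$ is identified with~$u_j$ for all~$j$, the bijection becomes a
permutation of $k+|L|$ letters.  It has one cycle for each cycle
of~$\pi$, together with the marked cycles.  Taking the factor
$(-1)^{|L|}$ into account, the sign of the term is therefore
\begin{equation}\label{eq:sign}
\varepsilon(b)\,(-1)^{\text{number of marked cycles}}.
\end{equation}
We rearrange the terms by three rounds of switches, which change
neither the indexing nor the signs.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:minors}}]
\emph{Step 1: the leaves.}  Fix $L$, the restriction of $b$ to
$U\cup L$, and the type~$\mu$ of~$b$.  The factor that comes from
$S_{J\setminus L}$ then runs over all the maps on $J\setminus L$ of
type $\mu-(W\cup L)$.  Apply Lemma~\ref{lem:strategy}\,(i) to it, from
right to left, with the following strategy.  Choose $\rho(\mu,\beta)$
until $\Lf(\mu,\beta)$ is empty for the first time, then take the
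remaining letters in decreasing order.  This is legitimate, because a
letter of~$L$ has a preimage in $U\cup L$ and so never belongs to
$\Lf(\mu,\beta)$.  By Lemma~\ref{lem:core}, the factor now consists of
the arcs of the unmarked cycles, by increasing tops, followed by
$\Prn_\rho(b)$.

\smallskip
\emph{Step 2: the spine.}  Fix $L$ and the restriction of $b$ to
$J\setminus L$.  They determine $\mu$, and hence the factor obtained in
Step~1.  The factor on its left runs over all the terms of
$\det(UL;WL)$.  Apply Lemma~\ref{lem:strategy}\,(ii) to it, from left
to right.  For $j=1,\dots,k$ in turn, choose the bottom~$w_j$, and then
repeatedly choose as bottom the top just written, until this top lies
in~$U$.  Afterwards take the remaining bottoms in increasing order.
The left factor becomes $\Sp(b)$ followed by the arcs of the marked
cycles, by increasing bottoms.

\smallskip
\emph{Step 3: one cycle.}  Fix the sets $M$ and $N$ of the letters on
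marked and on unmarked cycles, and the restriction of $b$ to the other
letters.  Then $b$ permutes $M$ and $N$ arbitrarily, and neither $\mu$,
$\varepsilon(b)$, $\Sp(b)$ nor $\Prn_\rho(b)$ depends on these two
permutations.  The sign \eqref{eq:sign} is a constant times the sign of
the permutation of~$M$.  Suppose that $M\cup N\ne\varnothing$, and let
$z$ be its largest letter.

If $z\in M$, fix the permutation of~$N$ and apply
Lemma~\ref{lem:strategy}\,(ii) to the arcs of~$M$, from right to left.
Choose the bottoms $z,b^{-1}(z),\dots$ until the cycle closes, and then
the other letters in decreasing order.  If $z\in N$, fix the
permutation of~$M$ and apply Lemma~\ref{lem:strategy}\,(i) to the arcs
of~$N$, from left to right.  Choose the tops $z,b(z),\dots$ until the
cycle closes, and then the other letters in increasing order.  In both
cases the biword becomes
\begin{equation}\label{eq:final}
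\Sp(b)\;\alpha\;
\bw z{b(z)}\bw{b(z)}{b^2(z)}\cdots\bw{b^{\ell-1}(z)}z\;
\alpha'\;\Prn_\rho(b).
\end{equation}
Here $\ell$ is the length of the cycle of~$z$, the biword $\alpha$
lists the arcs of the other marked cycles by increasing bottoms, and
$\alpha'$ lists those of the other unmarked cycles by increasing tops.

\smallskip
\emph{The involution.}  Marking or unmarking the cycle of~$z$ reverses
the sign \eqref{eq:sign} and leaves the biword \eqref{eq:final}
unchanged.  All the terms in which $b$ has a cycle therefore cancel
in~$\calA$.  There remains one term for each forest~$b$, namely
$\varepsilon(b)\Sp(b)\Prn_\rho(b)$.
\end{proof}

The involution is the classical one \cite{Chaiken,Zeilberger}.  The
device of passing a cycle from a determinant to the factor on its right
occurs in Konvalinka's proof of the inverse matrix formula
\cite{Konvalinka}.  For $k=1$, Step~2 corresponds to
\cite[Proposition~5.3]{Han}.

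\section{The flag invariants}\label{sec:flags}

We return to the setting of Section~\ref{ssec:class}.  Let $\calA_J$ be
the span of the biwords of top content~$J$.  The generators of $\calI$
are homogeneous for the top content, so $\calI\cap\calA_J$ is spanned
by the elements
\begin{equation}\label{eq:span}
\begin{aligned}
&\bw tc-\bw{ts_i}c&&(cs_i=c),\\
&\bw tc+\bw t{cs_i}-\bw{ts_i}c-\bw{ts_i}{cs_i}&&(cs_i\ne c),
\end{aligned}
\end{equation}
where $\bw tc\in\calA_J$ and $1\le i<m$.

\subsection{A complete system of invariants}
Let $C_D$ be the free abelian group on the $D$-flags; in particular
$C_\varnothing=\mathbb Z$.  For a $D$-free word~$c$, define a linear
map $\Phi_{D,c}:\calA_J\to C_D$ by
\[
\Phi_{D,c}\bw t{c'}=
\begin{cases}
\sgn(g)\,\fl_D(t)&\text{if $c'=cg$ with $g\in G_D$},\\
0&\text{if $c'\notin cG_D$}.
\end{cases}
\]

\begin{proposition}\label{prop:complete}
An element of $\calA_J$ lies in~$\calI$ if and only if it is
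annihilated by $\Phi_{D,c}$ for all $D\subseteq\{1,\dots,m-1\}$ and all
$D$-free words~$c$.
\end{proposition}

\begin{proof}
Consider an element \eqref{eq:span}.  If $i\notin D$, then $t$ and
$ts_i$ have the same $D$-flag.  If $i\in D$, a word fixed by $s_i$ is
not $D$-free, and two words exchanged by $s_i$ lie in the same orbit,
with opposite signs.  In all cases the element is annihilated.

Conversely, suppose that $F\in\calA_J$ is annihilated by all the maps.
Put $h\bw tc=\inv t+\inv c$, where $\inv$ counts inversions.  If
$t_i>t_{i+1}$ and $c_i\ge c_{i+1}$ for some~$i$, then by
\eqref{eq:span} the biword $\bw tc$ is congruent to a combination of
biwords with smaller~$h$; this is the reduction of Foata and Han
\cite{FH}.  We may therefore assume that no biword of~$F$ has such a
position~$i$, and we show that then $F=0$.

Otherwise, choose a biword $\bw tc$ of~$F$ with $h$ maximal, and let
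$D=\{i:t_i>t_{i+1}\}$.  The word $c$ increases strictly on each block.
Hence it is $D$-free, and all the other words of $cG_D$ have more
inversions than~$c$.  Since $t_i<t_{i+1}$ for $i\notin D$, all the
other top words with the flag $\fl_D(t)$ have more inversions than~$t$.
By maximality, $\bw tc$ is the only biword of~$F$ that contributes to
the coefficient of $\fl_D(t)$ in $\Phi_{D,c}(F)$.  This coefficient is
then nonzero, a contradiction.
\end{proof}

\subsection{Cycles of flags}
For $i\in D$, let $\partial_i:C_D\to C_{D\setminus i}$ be the linear
map that erases~$T_i$.  Splitting $G_D$ into cosets
$gG_{D\setminus i}$ gives
\begin{equation}\label{eq:boundary}
\partial_i\,\Phi_{D,c}=\sum_g\sgn(g)\,\Phi_{D\setminus i,\,cg},
\end{equation}
where $g$ runs over a set of representatives.  Call $Z\in C_D$
\emph{closed} if $\partial_iZ=0$ for all $i\in D$.  Such an element is
a top-dimensional cycle of the rank-selected Boolean lattice.

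\begin{lemma}\label{lem:support}
A nonzero closed element of $C_D$ involves at least $|G_D|$ distinct
flags.
\end{lemma}

\begin{proof}
The case $D=\varnothing$ is trivial.  Otherwise let $d=\max D$, and let
$\ell$ be the largest integer such that $d-\ell+1,\dots,d$ all lie
in~$D$.  Then $|G_D|=(\ell+1)\,|G_{D\setminus d}|$.  We prove the lemma
by induction on~$|D|$, together with the following claim: $T_d$ takes
at least $\ell+1$ values on the flags of a nonzero closed element~$Z$.

For each value $X$ of $T_d$, let $Z_X\in C_{D\setminus d}$ be obtained
by keeping the terms of $Z$ with $T_d=X$ and erasing~$T_d$.  Each $Z_X$
is nonzero and closed, and $\sum_XZ_X=\partial_dZ=0$.  Hence each flag
of $Z_X$ also occurs in some $Z_{X'}$ with $X'\ne X$.  This proves the
claim if $\ell=1$.

If $\ell\ge2$, fix~$X$.  By induction, $T_{d-1}$ takes at least $\ell$
values $Y$ on the flags of~$Z_X$.  Each of them is contained in a value
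$X'\ne X$ of~$T_d$.  Since $X\cap X'=Y$, different sets $Y$ give
different sets~$X'$, and the claim follows.

Finally, each of the at least $\ell+1$ elements $Z_X$ involves at least
$|G_{D\setminus d}|$ flags, by induction.
\end{proof}

Bounds of this kind are known as minimum weight results; see \cite{LZ}
for Specht modules and related kernels of incidence maps.

\subsection{The invariants of the forest sum}
When $D=\{1,\dots,d\}$, with $0\le d<m$, we identify $\fl_D(t)$ with
the word $t_1\cdots t_d$.  For a word $x$ with distinct letters put
$\Alt(x)=\sum_g\sgn(g)\,xg$.  Let $c^{(j)}$ be the word
$c_1\cdots c_{d+1}$ with its $j$th letter deleted.

\begin{proposition}\label{prop:values}
Let $c$ be $D$-free.  If $D=\{1,\dots,d\}$ and exactly one of the
letters $c_1,\dots,c_{d+1}$, say $c_j$, lies in~$R$, then
\[
\Phi_{D,c}(\Delta_J)=(-1)^{j-1}\Alt\bigl(c^{(j)}\bigr).
\]
In all other cases $\Phi_{D,c}(\Delta_J)=0$.
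\end{proposition}

\begin{proof}
We identify $L\subseteq J$ with its increasing word, and compute the
contribution of $(-1)^{|L|}\det(L;L)S_{J\setminus L}$.  If some $i$
with $1\le i<|L|$ is not in~$D$, the terms cancel when the top letters
in positions $i,i+1$ are exchanged.  If some $i>|L|$ is in~$D$, they
cancel when the bottom letters in these positions are exchanged.  So
the contribution vanishes unless $D=\{1,\dots,d\}$ and
$|L|\in\{d,d+1\}$.

Let $|L|=d$.  A bottom word lies in $cG_D$ only if $L$ is the set of
letters of some~$c^{(j)}$, and this bottom word is then
$L\,c_j\,c_{d+2}\cdots c_m$.  Moving $c_j$ to position $d+1$ gives the
sign $(-1)^{d+1-j}$, and the sign of sorting $c^{(j)}$ turns $\Alt(L)$
into $\Alt(c^{(j)})$.  Thus we obtain $(-1)^{j-1}\Alt(c^{(j)})$ for
each~$j$ such that all the letters of $c^{(j)}$ lie in~$J$.

Let $|L|=d+1$.  Then we need $L=\{c_1,\dots,c_{d+1}\}\subseteq J$.  The
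contribution is $(-1)^{d+1}\Alt(c_1\cdots c_{d+1})$ with the last
letter of each word erased, which is
$-\sum_j(-1)^{j-1}\Alt(c^{(j)})$.

If none of $c_1,\dots,c_{d+1}$ is a root, the two kinds of
contributions cancel.  If exactly one is a root, only the stated term
occurs.  If two or more are roots, there is no contribution.
\end{proof}

\section{Proof of the classification}\label{sec:proofB}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:class}}]
The integer $\Phi_{\varnothing,c}(E)$ counts the terms of~$E$ with
bottom word~$c$.  By Proposition~\ref{prop:values} with $d=0$,
condition (C1) therefore says that
$\Phi_{\varnothing,c}(E-\Delta_J)=0$ for all~$c$.

Assume (C1), and let $c_1\in R$ and $c_2\in J$.  Then $E$ has one term
$\bw tc$ and no term with bottom $cs_1$, so that
\begin{equation}\label{eq:C2}
\Phi_{\{1\},c}(E-\Delta_J)=\{t_1\}-\{c_2\}.
\end{equation}
Condition (C2) says that all these differences vanish.

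\smallskip
\emph{Necessity.}  Suppose that $E\equiv\Delta_J$.  By
Proposition~\ref{prop:complete} and the preceding remarks, (C1) and
(C2) hold.  Suppose that $E$ contains a $D$-obstruction with orbit
$cG_D$.  By (C1), no other term of $E$ has its bottom in this orbit,
so $\Phi_{D,c}(E)$ is a signed sum of distinct flags and is nonzero.
Also by (C1), every word of the orbit begins with a root.  If
$D=\{1,\dots,d\}$, this means that all of $c_1,\dots,c_{d+1}$ are
roots, and $d+1\ge2$.  Hence $\Phi_{D,c}(\Delta_J)=0$ in every case, by
Proposition~\ref{prop:values}.  This contradiction proves~(C3).

\smallskip
\emph{Sufficiency.}  Assume (C1)--(C3).  By
Proposition~\ref{prop:complete}, it is enough to show that
$Z=\Phi_{D,c}(E-\Delta_J)$ vanishes for all $D$ and all $D$-free~$c$.
We use induction on~$|D|$, the case $D=\varnothing$ being~(C1).  Let
$D\ne\varnothing$.  By \eqref{eq:boundary} and the induction
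hypothesis, $Z$ is closed.  By Lemma~\ref{lem:support}, it vanishes as
soon as it involves fewer than $|G_D|$ flags.  By (C1),
$\Phi_{D,c}(E)$ is a sum of signed flags, one for each word of $cG_D$
that begins with a root.

Suppose first that $\Phi_{D,c}(\Delta_J)=0$, so that
$Z=\Phi_{D,c}(E)$.  If some word of the orbit does not begin with a
root, this sum has fewer than $|G_D|$ terms.  Otherwise it has $|G_D|$
terms, and two of them have the same flag, by~(C3).  In both cases
$Z=0$.

Suppose now that $\Phi_{D,c}(\Delta_J)\ne0$.  Then $D=\{1,\dots,d\}$
and exactly one of $c_1,\dots,c_{d+1}$ is a root.  Each of
$\Phi_{D,c}(E)$ and $\Phi_{D,c}(\Delta_J)$ is a sum of $d!$ signed
flags.  If $d\ge2$, then $2\cdot d!<(d+1)!=|G_D|$, and so $Z=0$.  If
$d=1$, we may assume that $c_1$ is the root, since replacing $c$ by
$cs_1$ only changes the sign of~$Z$.  Then $Z=0$ by \eqref{eq:C2}
and~(C2).
\end{proof}

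\section{Orderings built from cubes}\label{sec:cubes}

In this section $r=4n$, $J=\{1,\dots,2n\}$ and $R=\{2n+1,\dots,4n\}$.
We start from the ordering $\Reg$ and change only its terms of bottom
content~$R$.  These are the biwords $\bw{1\,2\,\cdots\,2n}{c}$, where
$c$ runs over the permutations of~$R$.

Let $O$ be a sequence of $n$ disjoint pairs with union~$R$, and let
$\xi,\eta\in\F_2^n$.  We define a biword $z_O(\xi,\eta)$.  Its bottom
word lists the pairs of~$O$, the $j$th pair being increasing if
$\xi_j=0$ and decreasing if $\xi_j=1$.  Its top word is
$1\,2\cdots2n$, with $2j-1$ and $2j$ exchanged whenever $\eta_j=1$.
The regular forms of type~$R$ are the $z_O(\xi,0)$, and $z_O(\xi,\eta)$
is an arrangement of the same forest as $z_O(\xi+\eta,0)$.

Given a map $f_O:\F_2^n\to\F_2^n$ for each~$O$, let $E_f$ be obtained
from $\sum_b\Reg(b)$ by replacing each $z_O(\xi,0)$ with
$z_O(\xi,f_O(\xi))$.  This sum always satisfies (C1) and~(C2).

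\subsection{Obstructions of unbounded size}

\begin{proposition}\label{prop:sharp}
For every $d\ge1$ there is an ordering that satisfies \textup{(C1)} and
\textup{(C2)}, contains no $D$-obstruction with $|D|\le d$, and is not
admissible.
\end{proposition}

\begin{proof}
Let $n=2d+1$.  Take a directed graph on $\{1,\dots,n\}$ made of two
cycles of length $d+1$ with one common vertex.  Let $M$ be the matrix
over $\F_2$ with $M_{ij}=1$ exactly when $j\to i$ is an arc, and put
$f_O(\xi)=M\xi$ for all~$O$.  Modulo~$2$, $\det(I+M)$ counts the
families of disjoint cycles of the graph.  There are three, including
the empty one.  Hence $\xi\mapsto\xi+M\xi$ is bijective, and $E_f$ is
an ordering.

The biwords of an obstruction have a common bottom content.  Since
$\Reg$ is admissible, only the content~$R$ has to be examined.  Put
$K=\{j:2j-1\in D\}$.  The $D$-flag of the top of $z_O(\xi,\eta)$
records exactly the coordinates $\eta_j$, $j\in K$.  If $K$ is empty,
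all the flags coincide.  If $1\le|K|\le d$, then $K$ contains no cycle,
so some $j\in K$ has no arc into~$K$.  Applying $s_{2j-1}\in G_D$ to
the bottom word then changes only~$\xi_j$, and preserves the flag.  So
there is no obstruction with $|D|\le d$.

Finally, let $K$ be the vertex set of one of the two cycles, and
$D=\{2j-1:j\in K\}$.  The submatrix of $M$ with rows and columns~$K$ is
a permutation matrix.  Hence letting the $\xi_j$, $j\in K$, vary
produces a $D$-obstruction.
\end{proof}

\subsection{An ordering that switches cannot reach}
Consider the following condition on a map $f:\F_2^n\to\F_2^n$:
\begin{equation}\label{eq:uso}
\text{if $\xi\ne\xi'$, then $\xi_j\ne\xi'_j$ and
$f(\xi)_j=f(\xi')_j$ for some $j$.}
\end{equation}
This is the condition of Szab\'o and Welzl \cite{SW} for
$\xi\mapsto\xi+f(\xi)$ to describe a unique sink orientation of the
cube.

\begin{lemma}\label{lem:uso}
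If every $f_O$ satisfies \eqref{eq:uso}, then $E_f$ is an admissible
ordering.
\end{lemma}

\begin{proof}
Fix $O$, and factor $z_O(\xi,\eta)$ as
$z_1(\xi_1,\eta_1)\cdots z_n(\xi_n,\eta_n)$, with factors of length
two.  With commuting variables $X_j,Y_j$, put
\[
\ell_j(0,0)=X_j,\quad \ell_j(1,0)=1-X_j,\quad
\ell_j(0,1)=Y_j,\quad \ell_j(1,1)=1-Y_j.
\]
By \eqref{R2}, $z_j(0,0)+z_j(1,0)\equiv z_j(0,1)+z_j(1,1)$.  Hence
there is a linear map from the span of $1,X_j,Y_j$ to $\calR$ that
sends each value of $\ell_j$ to the corresponding value of~$z_j$.
Multiplying these maps in order, we obtain a linear map on the
polynomials of degree at most one in each pair $(X_j,Y_j)$, which sends
$\prod_j\ell_j(\xi_j,\eta_j)$ to $z_O(\xi,\eta)$.

Each of the $2^n$ products $\prod_j\ell_j(\xi_j,f_O(\xi)_j)$ is the
indicator function of a set of $2^n$ points of $\{0,1\}^{2n}$.  By
\eqref{eq:uso} these sets are disjoint, so they cover $\{0,1\}^{2n}$.
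The sum of the products, being multilinear, is therefore the
polynomial~$1$.  The same holds for the zero map in place of~$f_O$.
Hence $\sum_\xi z_O(\xi,f_O(\xi))\equiv\sum_\xi z_O(\xi,0)$ for
each~$O$, and $E_f\equiv\Delta_J$.
\end{proof}

We use Mackey's counterexample to Keller's conjecture
\cite{Mackey}, see also \cite{BHMN}: \emph{there are $256$ vectors in
$\{0,1,2,3\}^8$ any two of which differ in at least two coordinates,
and differ by exactly $2$ in at least one.}  Write each coordinate as
$2\xi_j+\eta_j$ with $\xi_j,\eta_j\in\{0,1\}$.  Two coordinates differ
by exactly $2$ when their $\xi_j$ differ and their $\eta_j$ agree.  So
these vectors form the graph of a map $f_0:\F_2^8\to\F_2^8$ that
satisfies \eqref{eq:uso}, and moreover
\begin{equation}\label{eq:twin}
f_0(\xi)\ne f_0(\xi')\quad
\text{if $\xi$ and $\xi'$ differ in exactly one coordinate.}
\end{equation}
This translation between cube tilings and unique sink orientations is
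due to Schurr; see \cite{BDW}.

\begin{theorem}\label{thm:keller}
For $|J|=|R|=48$ there is an admissible ordering that cannot be
obtained by switches from $\sum_b\Ord_\rho(b)$ for any pruning
rule~$\rho$.
\end{theorem}

\begin{proof}
Let $n=24$.  Call $O$ and $O'$ \emph{adjacent} if one is obtained from
the other by exchanging a letter of some pair with a letter of the next
pair.  Each $O$ is adjacent to $4\cdot23=92<256$ others.  We can
therefore choose $e_O\in\F_2^8$ greedily so that $e_O\ne e_{O'}$
whenever $O$ and $O'$ are adjacent.  Split $\xi\in\F_2^{24}$ into three
groups $\xi^1,\xi^2,\xi^3$ of eight coordinates, and put
\[
f_O(\xi)=\bigl(f_0(\xi^1)+e_O,\ f_0(\xi^2)+e_O,\ f_0(\xi^3)+e_O\bigr).
\]
These maps satisfy \eqref{eq:uso}, so $E_f$ is admissible by
Lemma~\ref{lem:uso}.

We claim that no switch applies to the terms of $E_f$ of bottom
content~$R$.  Their bottom letters are distinct and their signs are
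positive, so only \eqref{S2} is possible.  It requires two terms
$z_O(\xi,f_O(\xi))$ and $z_{O'}(\xi',f_{O'}(\xi'))$ with
$f_O(\xi)=f_{O'}(\xi')$, whose bottom words are exchanged by
some~$s_i$.  If $i$ is odd, then $O=O'$ and $\xi,\xi'$ differ in one
coordinate, which contradicts~\eqref{eq:twin}.  If $i=2j$, then $O$ and
$O'$ are adjacent, and $\xi,\xi'$ agree outside the coordinates
$j,j+1$.  One of the three groups avoids these two coordinates.  On
that group, $f_O(\xi)$ and $f_{O'}(\xi')$ differ by
$e_O+e_{O'}\ne0$.  This proves the claim.

Switches are reversible and preserve the bottom content.  By
Lemma~\ref{lem:strategy}\,(i), the part of $\sum_b\Ord_\rho(b)$ of
content~$R$ can be switched into $\sum_c\bw{1\,2\,\cdots\,2n}c$, to
which \eqref{S2} applies.  It is therefore not connected to the
corresponding part of~$E_f$.
\end{proof}

\section{Further consequences}\label{sec:cons}

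\subsection{The terms of an admissible ordering}
Call a biword of top content~$J$ \emph{sorted} if $t_i=c_j$ implies
$i<j$.  It is then an arrangement of a forest, in which the arc that
leaves a vertex precedes all the arcs that enter it.

\begin{theorem}\label{thm:support}
For a biword of top content~$J$, the following are equivalent:
\textup{(a)} it occurs in some admissible ordering;
\textup{(b)} it is sorted;
\textup{(c)} it equals $\Ord_\rho(b)$ for some forest $b$ and some
pruning rule~$\rho$.
\end{theorem}

\begin{proof}
Let $\bw tc$ have bottom content~$\mu$, and let $\beta_i$ be its part
to the right of position~$i$.  It is sorted exactly when
$t_i\in\Lf(\mu,\beta_i)$ for all~$i$.  Hence (b) and (c) are
equivalent, and (c) implies (a) by Theorem~\ref{thm:minors}.

To see that (a) implies (b), define a linear form on $\calA_J$ by
\[
\lambda\bw tc=\sum_{(i,j):\ t_i=c_j}\omega(i,j),\qquad
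\omega(i,j)=\begin{cases}0&\text{if }i<j,\\
m-i+1&\text{if }i=j,\\ 1&\text{if }i>j.\end{cases}
\]
It is zero on sorted biwords and positive on all the others.  Let
$s=s_l$.  The value of $\lambda$ on
$\bw tc+\bw t{cs}-\bw{ts}c-\bw{ts}{cs}$ is the sum, over the pairs with
$t_i=c_j$, of
\[
\omega(i,j)+\omega(i,s(j))-\omega(s(i),j)-\omega(s(i),s(j)).
\]
This is zero if $i\notin\{l,l+1\}$.  It is also zero if
$j\notin\{l,l+1\}$, since then $\omega(l,j)=\omega(l+1,j)$.  In the
remaining case it equals $\pm\bigl((m-l+1)+0-1-(m-l)\bigr)=0$.  When
$cs=c$, the four-term element is twice the first element of
\eqref{eq:span}.  So $\lambda$ vanishes on $\calI\cap\calA_J$.  If $E$
is admissible, then $\lambda(E)=\sum_b\lambda(\Ord_\rho(b))=0$, and all
the terms of~$E$ are sorted.
\end{proof}

\subsection{Sorting the vertices}
Let $k=0$.  The \emph{subtree} of a letter $v\in J$ consists of $v$ and
all the paths of the forest that end at~$v$.  Let $h(v)$ be a number
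that depends only on this subtree and increases strictly along each arc
inside~$J$.  Examples are the number of vertices of the subtree and its
height.

\begin{corollary}\label{cor:sort}
Writing the arcs $\bw v{b(v)}$ of each forest in decreasing
lexicographic order of $(h(v),v)$ gives an admissible ordering.
\end{corollary}

\begin{proof}
When $v$ becomes a leaf during pruning, all the arcs of its subtree lie
in~$\beta$, so $\beta$ determines $h(v)$.  Choosing the leaf with the
least $(h(v),v)$ is therefore a pruning rule.  The remaining letter
with the least $(h(v),v)$ is always a leaf, so this rule removes the
letters in increasing order.  Apply Theorem~\ref{thm:minors}.
\end{proof}

Sorting by increasing distance to the root, a candidate mentioned in
\cite[Section~9.2]{Han}, fails however the ties are broken.  For $r=4$
and $J=\{1,2,3\}$, the forests $(b(1),b(2),b(3))=(3,4,4)$ and $(4,3,4)$
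both receive the bottom word $443$, contrary to~(C1).

\subsection{Parameters}
The ``$1=q$'' principle of Foata and Han \cite{FH} applies with several
parameters.  Adjoin invertible central variables $p_{xy}$ ($x<y$) and
$q_{aa'}$ ($a<a'$) to~$\calA$.  Let $\calI_{p,q}$ be the ideal
generated by the elements $\bw{y\,x}{a\,a}-p_{xy}\bw{x\,y}{a\,a}$ for
$x<y$ and all~$a$, and
\[
\bw{y\,x}{a\,a'}+q_{aa'}\bw{y\,x}{a'a}
-p_{xy}\Bigl(\bw{x\,y}{a\,a'}+q_{aa'}\bw{x\,y}{a'a}\Bigr)
\qquad(x<y,\ a<a').
\]
For $p=q$ these are the relations of Konvalinka and Pak \cite{KP}.  Put
\[
\wt\bw tc=\prod_{i<j,\ c_i>c_j}q_{c_jc_i}
\prod_{i<j,\ t_i>t_j}p_{t_jt_i}^{-1},
\]
and let $\tau$ be the linear map that multiplies each biword by its
weight.

\begin{corollary}\label{cor:q}
For all $J,U,W$ and every pruning rule~$\rho$,
\[
\tau\bigl(\Delta_J^{U,W}\bigr)\;\equiv\;
\sum_{b\ \mathrm{forest}}\varepsilon(b)\,
\wt\bigl(\Ord_\rho(b)\bigr)\,\Ord_\rho(b)\pmod{\calI_{p,q}}.
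\]
\end{corollary}

\begin{proof}
Multiply \eqref{R1} or \eqref{R2} by a biword on each side.  The
inversions that involve at least one of the added positions contribute
the same factor to the weights of all the resulting terms.  So $\tau$
maps this element to a unit times the corresponding generator of
$\calI_{p,q}$, multiplied by the same biwords.  Hence
$\tau(\calI)\subseteq\calI_{p,q}$, and we apply $\tau$ to
Theorem~\ref{thm:minors}.
\end{proof}

\section*{Use of AI}
This paper was written by the AI assistant Claude (Anthropic).  No
computer calculation was used to obtain or to check the results.

\end{document}
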